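# Extreme eigenvalues of Bures–Hall random states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the largest eigenvalue of a Bures–Hall random density matrix has Tracy–Widom fluctuations for every growth rate of the environment dimension. So does the smallest eigenvalue, whenever the difference of the two dimensions diverges. When that difference is fixed, we find the probability of a gap at the bottom of the spectrum up to a factor $1+o(1)$, uniformly from the tail of the hard edge to the maximally mixed state. This gives the large-gap asymptotics of the Bures hard-edge process, including the multiplicative constant.

## 1. Introduction and results

The eigenvalues of an $N\times N$ Bures–Hall density matrix have density proportional to

$$\delta\Big(1-\sum_i\rho_i\Big)\prod_{i<j}\frac{(\rho_i-\rho_j)^2}{\rho_i+\rho_j}\prod_i\rho_i^{\nu-1/2},\qquad \rho_i>0 .$$

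Here $\nu>-\frac12$. The environment has dimension $N+\nu$, and $\nu=0$ gives the Bures volume.

**Previous results.** Witte and Wei [1] derived an integrable system for the gap probabilities at finite $N$. They single out the rigorous asymptotic analysis of the lowest eigenvalue as the most significant next step. The best asymptotic results I know of are the following.

- The limiting density of $N\rho_i$ for $\nu=0$ is supported on $[0,3\sqrt3]$ (Sommers and Życzkowski [2]).
- Without the trace constraint, a Bures gap probability is the square root of a *joint* gap probability of both matrices in the Cauchy two-matrix model (Bertola, Gekhtman and Szmigielski [3]; Forrester and Kieburg [4]).
- The hard-edge limit of that model is the two-level Meijer-G field [5]; see also [6]. Its joint gap probability was evaluated numerically in [5]. Large-gap asymptotics are known for *one* level [7, 8], but these do not determine the Bures probability.
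- Airy statistics hold for each matrix separately, for fixed potentials whose equilibrium measures avoid the origin [9].

**Notation.** For $p\in[0,1)$ put

$$P=p^2,\qquad Q=q^2=\frac{3-P}{1+P}\quad(q>0),\qquad \tau=pq .$$

The map $p\mapsto\tau$ is an increasing bijection of $[0,1)$. With $G$ the Barnes function and $\zeta_R$ the Riemann zeta function, put

$$K_\nu=e^{\zeta_R'(-1)}(2\pi)^{-\nu/2}\,\frac{G(1+2\nu)}{G(1+\nu)} .$$

**Theorem 1 (soft edges).** Let $N\to\infty$, with $\nu=\nu_N\ge0$ arbitrary. Define $p,q$ by $\tau=\nu/(N+\nu)$, and set

$$\varrho(z)=\frac{4(N+\nu)z^3}{N(N+2\nu)(1+z^2)},\qquad \varepsilon(z)=\Big(\frac{z^2+3}{2(N+\nu)^2z^2|z^2-1|}\Big)^{1/3}.$$

Then $(\rho_{\max}/\varrho(q)-1)/\varepsilon(q)$ converges in law to the GUE Tracy–Widom distribution $F_2$. If $\nu\to\infty$, at any rate, then so does $(1-\rho_{\min}/\varrho(p))/\varepsilon(p)$, and the two are asymptotically independent.

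For fixed $\nu$ this reads $\rho_{\max}\approx\frac{3\sqrt3}{N}\big(1+(2N^2)^{-1/3}\,\mathrm{TW}_2\big)$.

**Theorem 2 (sharp gap probability).** Fix $\nu>-\frac12$. Write $t\in(0,1/N)$ uniquely as $t=\dfrac{4p^3}{N(1+P)^2}$ with $p\in(0,1)$. As $Np\to\infty$, uniformly in $p$,

$$\begin{aligned}\mathbb P(\rho_{\min}>t)\sim{}&K_\nu\sqrt{1+P}\,\Big(\frac{1-P}{1+P}\Big)^{N^2-1}\Big(\frac{(1+\tau)^2}{1+P}\Big)^{\nu N}\Big(\frac{(1+\tau)^4}{16N^3\tau^3}\Big)^{\nu^2/2}\\&\times\Big(\frac{2}{Np(3-P)}\Big)^{1/12}\exp\Big(-\frac{N^2P}{4}+\frac{\nu N(\tau+P)+2\nu^2\tau}{1+\tau}\Big).\end{aligned}$$

The condition $Np\to\infty$ is equivalent to $N^4t\to\infty$.

**Theorem 3 (hard edge).** Fix $\nu>-\frac12$. The limit $\mathcal F_\nu(t)=\lim_N\mathbb P(N^4\rho_{\min}>t)$ exists and is continuous, and $\mathcal F_\nu(0+)=1$. With $B=\sqrt3\,(t/4)^{1/3}\to\infty$,

$$\mathcal F_\nu(t)=2^{\frac1{12}-2\nu^2}\,3^{-\frac1{24}}\,K_\nu\;B^{-\frac32\nu^2-\frac1{12}}\,e^{-\frac34B^2+3\nu B}\,\big(1+O(1/B)\big).$$

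The existence of $\mathcal F_\nu$ is essentially due to [4, 5]. To my knowledge its asymptotics and Theorems 1 and 2 are new.

**Method.** We apply Deift–Zhou steepest descent to the $3\times3$ Riemann–Hilbert problem of [3], with a spinor parametrix as in [9]. To obtain the constant we integrate a differential identity from a solvable limit, as in [10].

The difficulty is uniformity. Branch points merge as $p\to0$ and as $p\to1$, and for small $p$ the usual matching condition fails (compare [11]). Lemma 5 handles all these degenerations at once by lifting the error problem to the spectral curve. A correlation inequality then covers bounded $\nu$ in Theorem 1, and log-concavity imposes the trace constraint in Theorem 2.

## 2. Reduction to a Riemann–Hilbert problem

For a weight $w$ on $(0,\infty)$ let

$$Z[w]=\frac1{N!}\int\prod_{i<j}\frac{(x_i-x_j)^2}{x_i+x_j}\prod_i w(x_i)\,dx_i .$$

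Write $Z(s)$ for the case $w=x^{\nu-1/2}e^{-x}1_{x>s}$. The *unconstrained ensemble* is the probability measure corresponding to $s=0$. By homogeneity, $\Theta=\sum x_i$ is Gamma distributed with shape $\kappa=N(N+2\nu)/2$, and $(x_i/\Theta)$ is a Bures–Hall spectrum independent of $\Theta$.

We use two known facts [4]:

$$Z(0)=\pi^{N/2}2^{-N(N+2\nu-1)}\frac{G(N+1)\,G(N+2\nu+1)\,G(\nu+1)}{G(N+\nu+1)\,G(2\nu+1)},\tag{1}$$

$$Z[w]^2=\frac{2^N}{N!^2}\int\frac{\prod_{i<j}(x_i-x_j)^2(y_i-y_j)^2}{\prod_{i,j}(x_i+y_j)}\prod_i w(x_i)\,y_iw(y_i)\,dx_i\,dy_i .\tag{2}$$

The integrand in (2) defines the Cauchy model. Put $(a,b)=(\nu+\theta,\nu-\theta)$ with $\theta=\pm\frac12$; changing the sign of $\theta$ exchanges the two species. Regard $\{x_i\}\cup\{-y_i\}$ as one point process on $\{|x|>s\}$. From now on $w(x)=x^ae^{-x}$ for $x>s$ and $w(x)=|x|^be^{-|x|}$ for $x<-s$.

Let $j=j(x)$ equal $1$ for $\operatorname{Re}x>0$ and $2$ for $\operatorname{Re}x<0$. A $2\times2$ matrix always acts on the *active* indices $(j,j+1)$ of $\mathbb C^3$. We write $\mathbf e_i$ for the standard row vectors.

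By [3, 6] there is a unique $3\times3$ matrix $Y$, analytic off $\{x\in\mathbb R:|x|\ge s\}$, such that

$$Y_+=Y_-\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad Y=(I+O(1/x))\operatorname{diag}(x^N,1,x^{-N}).$$

In the cases used below it has at most logarithmic singularities at $\pm s$. One has $\det Y=1$ and $Y_{11}(x)=\mathbb E\prod(x-x_i)$. The point process is determinantal with kernel

$$K(x,x')=\frac{w(x')}{2\pi i}\,\frac{[Y_+(x)^{-1}Y_+(x')]_{j(x)+1,\,j(x')}}{x'-x}.\tag{3}$$

To check (3) in this normalization, consider $F(x')=\mathbf e_{j(x)+1}Y(x)^{-1}Y(x')/(x'-x)$. It has the jumps of $Y$ and one simple pole. Thus $F_1$ is a polynomial of degree less than $N$, and the condition $F_3=O(x'^{-N-1})$ fixes its $N$ bimoments. Solving for $F_1$ and $F_2$ gives the four kernels of [5, §2], up to conjugation.

## 3. The spectral curve

Put $\omega=Q-1$ and $k=(1-\tau^2)/2$. We use freely the identities

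$$(1+P)(1+Q)=4,\qquad P+Q=3-\tau^2,\qquad 2k=\frac{\omega^2}{1+Q}=\frac{(1-P)^2}{1+P}.$$

Two cases are treated together.

- **Case I (no wall).** Here $s=0$, $A=\nu$, $c=N+\nu$ and $\tau=\nu/c$. Thus $c\asymp N/\omega^2$.
- **Case II (wall).** Here $\nu$ is fixed, $A=0$, $c=2N/\omega$ and $s=2Np^3/(1-P)$.

The large parameter is $L=Np$, which we assume exceeds a sufficiently large constant. In Case I, $L\asymp\min(N,\nu)$. **Implied constants are absolute in Case I and depend only on $\nu$ in Case II.**

Define

$$X(z)=c\,\frac{z(z^2-\tau^2)}{z^2-1}=c\Big(z+\frac k{z-1}+\frac k{z+1}\Big),\qquad X'(z)=c\,\frac{(z^2-P)(z^2-Q)}{(z^2-1)^2}.$$

The critical values, called *edges*, are $\pm e_-$ and $\pm e_+$, where

$$e_-=\frac{2cp^3}{1+P}\asymp cp^3,\qquad e_+=\frac{2cq^3}{1+Q}\asymp c,\qquad e_+-e_-\asymp c\omega .$$

In Case II we have $e_-=s$, and we call $\pm e_-$ *hard*. All other edges are *soft*. The *cuts* are $\pm J$, where $J=[e_-,e_+]$. The *tails* are the rest of $\{x\in\mathbb R:|x|>s\}$.

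Let $z_1,z_2,z_3$ be the inverse branches of $X$ that tend to $1,\infty,-1$ at infinity. The real graph of $X$ shows that they are analytic off $J$, $J\cup-J$ and $-J$ respectively. On the cuts, $z_{j,\pm}=z_{j+1,\mp}$.

Using principal powers, define the following functions off $[-1,-\tau]\cup[\tau,1]$:

$$e^{H}=e^{cz}\Big(\frac{z+1}{z-1}\Big)^N\Big(\frac{z-\tau}{z-1}\Big)^A\Big(\frac{z+1}{z+\tau}\Big)^A,\qquad D=\Big(\frac{z-\tau}{z-1}\Big)^{a-A}\Big(\frac{z+1}{z+\tau}\Big)^{b-A}.$$

Differentiation gives

$$y:=\frac{H'}{X'}=\frac{z^2-1}{z^2-\tau^2}\quad\text{(Case I)},\qquad y=\frac{z^2-1}{z^2-P}\quad\text{(Case II)}.$$

Put

$$\phi=H(z_{j+1})-H(z_j),\qquad \chi=\log D(z_{j+1})-\log D(z_j),\qquad \psi=\phi+\chi .$$

Near an edge, and on the adjacent tail, we take the branch of $\phi$ that vanishes at that edge. On the cuts, $\phi$ and $\chi$ are imaginary.

Finally set

$$\Lambda(x)=N|x/c|^{1/3},\qquad \ell(x)=\min\big(|\operatorname{Re}x|,\ \operatorname{dist}(x,\text{edges})\big).$$

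Then $\Lambda(e_-)\asymp L$ and $\Lambda(e_+)\asymp N$. Let $U_e$ be the disk of radius $r_e=\eta\omega|e|$ about an edge $e$, and let $\alpha U_e$ be its concentric dilate. The *lips* are the segments of the rays $\arg x=\pm\eta'\omega$ that join $\partial U_{e_-}$ to $\partial U_{e_+}$, together with their negatives.

**Lemma 4.** There are absolute constants $0<\eta'\ll\eta\ll1$ for which the following hold.

1. On $2U_e$ there is a conformal coordinate $\zeta$, negative on the cut, with $\zeta'=\zeta'(e)(1+O(\eta))$. It satisfies $\phi=\frac43\zeta^{3/2}$ at a soft edge and $\phi=-4\zeta^{1/2}$ at a hard edge. On $\overline{U_e}\setminus\frac14U_e$ we have $|\phi|\asymp\Lambda(e)$ and $\chi=O(1)$.
2. On the lips, $|e^{\psi}|\le Ce^{-\Lambda/C}$.
3. On the tails outside the disks $\frac12U_e$, the function $\psi$ increases away from the cut, and $\psi\gtrsim L$ and $\ell|\psi'|\gtrsim L$. In Case II also $\psi\gtrsim|x|-e_+$.

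*Proof.* The reflection $x\mapsto-x$ only exchanges $a$ and $b$, so assume $\operatorname{Re}x>0$. Put $u=-z_3(x)$ and $\xi=x/c$. The $z_i$ are the roots of $z^3-\xi z^2-\tau^2z+\xi$, whose discriminant is $4(x^2-e_-^2)(x^2-e_+^2)/c^4$. Also

$$z_1+z_2=\xi+u=\frac{2ku}{1-u^2},\qquad (z_1-z_3)(z_2-z_3)=\frac{(u^2-P)(Q-u^2)}{1-u^2}.\tag{4}$$

Substituting in $\phi'=y(z_2)-y(z_1)$ gives

$$\phi'=\begin{cases}\dfrac{z_2-z_1}{\xi}=\dfrac{2(1-u^2)\sqrt{(x^2-e_-^2)(x^2-e_+^2)}}{cx\,(u^2-P)(Q-u^2)}&\text{(I)},\\[3mm] \dfrac{\omega u}{Q-u^2}\sqrt{\dfrac{x^2-e_+^2}{x^2-e_-^2}}&\text{(II)}.\end{cases}\tag{5}$$

*Slow variation.* Write $\phi'=h(x)(x-e_+)^{1/2}(x-e_-)^{\pm1/2}$, with the plus sign in Case I. Up to a positive constant, $h$ is a product of fixed powers of $x$, $x+e_\pm$, $u$, $u\pm p$, $q\pm u$ and $1\pm u$. Each factor is positive for $x>0$ and non-real for non-real $x$. Hence $\operatorname{Im}\log h$ is bounded in the right half-plane.

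Likewise, $\chi$ continues analytically to the disk of radius $\ell(x)$ about $x$, with bounded imaginary part. The gradient estimate for harmonic functions gives

$$|h'/h|\le C/\operatorname{Re}x,\qquad |\chi'|\le C/\ell .\tag{6}$$

*Size on the real axis.* For $x>0$ we have $\tau<u<1$ and $\xi(1-u^2)=u(u^2-\tau^2)$. These imply

$$Q-u^2\asymp\omega,\qquad u^2-P\asymp\omega u^2,\qquad 1-u^2\asymp\frac{\omega^2u}{\xi+u},\qquad u\asymp\min(1,\tau+\xi^{1/3}).\tag{7}$$

Let $x$ lie outside the disks $\frac14U_e$. We insert (7) in (5) in each region.

- On $J$ we have $u\asymp\xi^{1/3}$, $\ell\asymp\omega x$, $e_+^2-x^2\asymp\omega c^2$ and $x^2-e_-^2\asymp\omega x^2$. So $|\phi'|\asymp\omega\xi^{-2/3}$ in Case I and $|\phi'|\asymp\xi^{-2/3}$ in Case II. In both cases $\ell|\phi'|\asymp\Lambda$.
- For $x>e_+$ we have $\phi'\gtrsim\omega$ in Case I and $\phi'\asymp1$ in Case II. In both cases $\ell\phi'\gtrsim N$.
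- For $x<e_-$ in Case I we have $-\phi'\gtrsim\omega c\tau/x$ and $\ell\gtrsim\omega x$. So $\ell|\phi'|\gtrsim L$.

*Conclusion.* By (6), on $2U_e$ the function $\phi'$ is a constant times $(x-e)^{\pm1/2}(1+O(\eta))$. This gives $\zeta$, and the estimate on $J$ gives the size of $\phi$. Integrating (6) from a nearby point of $J$ shows that $\chi=O(1)$ on the annuli and on the lips. This proves part 1.

Let $x=x_0e^{i\vartheta}$, with $x_0\in J$ outside the disks $\frac12U_e$ and $0\le\vartheta\le\eta'\omega$. By (6), $x\phi'(x)=x_0\phi'_+(x_0)(1+O(\eta'/\eta))$. Since $\phi'_+(x_0)\in i\mathbb R_+$, integration in $\vartheta$ proves part 2 on the upper lip. The lower lip follows by conjugation.

On the tails, $|\chi'|\le|\phi'|/2$ for large $L$. Together with part 1 and the bounds above, this proves part 3. ∎

## 4. Uniform steepest descent

**Normalization.** Let $\mathcal G=e^{H-X}D$ and

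$$\gamma_1=\mathcal G(z_1)\,x^{-a}e^{x},\qquad \gamma_2=\mathcal G(z_2),\qquad \gamma_3=\mathcal G(z_3)\,(-x)^be^{x}.$$

Explicitly, with $z=z_1(x)$,

$$\gamma_1=(cz)^{-a}e^{cz}\Big(\frac{z+1}{z-1}\Big)^N\Big(\frac{z+1}{z+\tau}\Big)^{2\nu}.\tag{8}$$

This is analytic and nonzero off $J$, and $\gamma_1\sim\mathrm{const}\cdot x^N$ at infinity. Similarly $\gamma_2$ and $\gamma_3$ are analytic and nonzero off the cuts, with $\gamma_2\to1$ and $\gamma_3\sim\mathrm{const}\cdot x^{-N}$.

Put $T=C_0\,Y\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)^{-1}$, with a constant diagonal $C_0$ chosen so that $T(\infty)=I$. The jump of $T$ on the tails is $\begin{pmatrix}1&e^{-\psi}\\0&1\end{pmatrix}$. On the cuts it is

$$\begin{pmatrix}e^{\psi_+}&1\\0&e^{\psi_-}\end{pmatrix}=\begin{pmatrix}1&0\\e^{\psi_-}&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}1&0\\e^{\psi_+}&1\end{pmatrix}.$$

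Continue the lips to the edges along curves that are straight in the coordinate $\zeta$. Put $S=T\begin{pmatrix}1&0\\ \mp e^\psi&1\end{pmatrix}$ in the upper and lower halves of the resulting lenses, and $S=T$ elsewhere.

**Global parametrix.** Let

$$\mathbf f(z)=\sqrt c\,\Big(\frac{\pm i\sqrt k}{z-1},\ 1,\ \frac{\pm i\sqrt k}{z+1}\Big)^{T},\qquad\text{so that}\qquad \mathbf f(z)^T\mathbf f(z')=\frac{X(z)-X(z')}{z-z'}.\tag{9}$$

Let $M(x)$ have columns $\beta_i\,\mathbf f(z_i)$, where $\beta_i=\sqrt{z_i'}$. The derivative of a univalent map has even winding number along any Jordan curve, so the $\beta_i$ are single-valued off the cuts.

Choose their signs so that $\beta_2(\infty)>0$ and $\beta_{j+1,+}=\beta_{j,-}$ on the cuts. The quarter-power singularities at the edges then force $\beta_{j,+}=-\beta_{j+1,-}$. So $M$ has the same jump as $S$ on the cuts. Choose the two signs in $\mathbf f$ so that $M(\infty)=I$. By (9), $M^{-1}=M^T$.

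**Local parametrices.** Let $\Psi$ be the standard Airy model solution [12] at a soft edge, and the Bessel model solution of order zero [13] at a hard edge. Its jumps are those of $S$ with $\psi$ replaced by $0$. We normalize it so that, as $\zeta\to\infty$,

$$\Psi=\zeta^{-\sigma_3/4}\,V\Big[I+\frac1\phi\begin{pmatrix}\mu^2&\pm i\mu\\ \pm i\mu&-\mu^2\end{pmatrix}+O(\phi^{-2})\Big]e^{-\phi\sigma_3/2},\qquad V=\frac1{\sqrt2}\begin{pmatrix}1&\pm i\\ \pm i&1\end{pmatrix}.$$

Here $\mu=\frac16$ for Airy and $\mu=\frac12$ for Bessel. The upper sign applies at the right end of a cut, and the lower sign at the left end. The expansion is uniform when the angles of the lens rays stay in a compact subset of $(\pi/2,\pi)$, as ours do.

The matrix $E=Me^{-\chi\sigma_3/2}V^{-1}\zeta^{\sigma_3/4}$ has no jump in $U_e$, because $\chi_+=-\chi_-$. Its singularity at $e$ is at most an inverse square root, hence removable. So $\Pi=E\,\Psi\,e^{\psi\sigma_3/2}$ has the jumps and the local behaviour of $S$.

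Put $R=S\Pi^{-1}$ in the disks and $R=SM^{-1}$ outside them. Then $R$ is analytic off the contour $\Sigma$ formed by the four clockwise circles, the lips, and the tails outside the disks. Moreover $R(\infty)=I$ and

$$R_+=R_-(I+W),\qquad W=M\Delta M^{-1},$$

where $\Delta$ vanishes outside the active block. On the lips and the tails, the only nonzero entry of $\Delta$ is $e^{\psi}$ and $e^{-\psi}$ respectively. On $\partial U_e$,

$$\Delta=\frac1\phi\begin{pmatrix}\mu^2&\pm i\mu e^{-\chi}\\ \pm i\mu e^{\chi}&-\mu^2\end{pmatrix}+O(\Lambda(e)^{-2}).\tag{10}$$

By Lemma 4, $\|\Delta\|_\infty\lesssim1/L$. The matrix $W$ need not be small, because $M$ degenerates with $p$. We therefore measure row vectors in the norm $\|F\|_M=\|FM\|_{L^2(\Sigma)}$. Let $\mathcal C$ denote the Cauchy transform on $\Sigma$.

**Lemma 5.**

1. $\|\mathcal C_-F\|_M\le C\|F\|_M$, with $C$ absolute.
2. Suppose the disks of radii $\delta,\delta'$ about $x,x'$ are disjoint and avoid $\Sigma$ and the edges. Then
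$$\Big\|\frac{(RM)(x)^{-1}(RM)(x')}{x'-x}\Big\|\le\frac C{\sqrt{\delta\delta'}} .$$

*Proof.* Lift a row vector $F$ to the scalar function $\tilde F(z)=F(X(z))\,\mathbf f(z)$. Put $\tilde\Sigma=X^{-1}(\Sigma)$. Since $(FM)_i=\beta_i\tilde F(z_i)$ and $\beta_i^2\,dx=dz_i$, we have $\|F\|_M=\|\tilde F\|_{L^2(\tilde\Sigma)}$. Inserting $I=MM^T$ and using (9),

$$\widetilde{\mathcal CF}(z)=\frac1{2\pi i}\int_\Sigma\sum_l\tilde F(z_l)\,\frac{\mathbf f(z_l)^T\mathbf f(z)}{x-X(z)}\,\beta_l^2\,dx=\frac1{2\pi i}\int_{\tilde\Sigma}\frac{\tilde F(z')\,dz'}{z'-z}.$$

So $\mathcal C$ is isometrically equivalent to the scalar Cauchy transform on $\tilde\Sigma$.

The contour $\Sigma$ consists of boundedly many pieces of lines and circles. Hence $\tilde\Sigma$ consists of boundedly many arcs of real algebraic curves of degree at most six. Cutting these at the isolated points where the slope is $\pm1$ gives boundedly many rotated $1$-Lipschitz graphs. On such a union, the $L^2$ norm of the Cauchy operator is bounded in terms of the number of graphs alone [14, 15]. This proves part 1. The same decomposition gives

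$$\int_{\tilde\Sigma}\frac{|dz'|}{|z'-z|^2}\le\frac C{\operatorname{dist}(z,\tilde\Sigma)}.\tag{11}$$

For part 2, fix $x$ and $i$, and let $F(x')=\mathbf e_i(RM)(x)^{-1}R(x')/(x'-x)$. Then

$$F=F_0+\mathcal C[F_-W],\qquad F_0(x')=\frac{\mathbf e_iM(x)^T}{x'-x},\qquad \tilde F_0(z)=\frac{\beta_i(x)}{z-z_i(x)}.$$

The branch $z_i$ continues univalently to the disk about $x$. By Koebe's theorem, its image contains the disk of radius $\delta|\beta_i(x)|^2/4$ about $z_i(x)$, and this image avoids $\tilde\Sigma$. So (11) gives $\|F_0\|_M\lesssim\delta^{-1/2}$. Part 1 and the smallness of $\Delta$ then give $\|F_-W\|_M\lesssim\delta^{-1/2}$.

Cauchy–Schwarz, (11) and Koebe's theorem at $x'$ now bound $(\mathcal C[F_-W]M)(x')$ by $C(\delta\delta')^{-1/2}$. The remaining term is

$$(F_0M)_l(x')=\frac{\beta_i(x)\beta_l(x')}{z_l(x')-z_i(x)}.$$

It obeys the same bound, because the two Koebe disks are disjoint. ∎

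## 5. Proof of Theorem 1

### 5.1 The case $\nu\to\infty$

We are in Case I with $L\to\infty$. Up to a conjugation, which does not affect determinants, (3) equals

$$K(x,x')=\frac{e^{-(\psi_+(x)+\psi_+(x'))/2}}{2\pi i\,(x'-x)}\,[T_+(x)^{-1}T_+(x')]_{j(x)+1,\,j(x')}.$$

*Near the edges.* In $U_e$, the first active column of $Te^{-\psi\sigma_3/2}$ is $\sqrt{2\pi}\,RE\,(\operatorname{Ai}\zeta,\mp i\operatorname{Ai}'\zeta)^T$. The second active row of its inverse is $\sqrt{2\pi}\,(\pm i\operatorname{Ai}'\zeta,\operatorname{Ai}\zeta)(RE)^{-1}$. For two edges $e,e'$, the matrix

$$\frac{(RE)(x)^{-1}(RE)(x')-1_{e=e'}I}{x'-x}$$

is analytic in $U_e\times U_{e'}$. For $|x-e|=r_e/2$ and $|x'-e'|=3r_{e'}/4$, Lemma 5 bounds it by $C(\Lambda(e)\Lambda(e'))^{1/6}(r_er_{e'})^{-1/2}$. By the maximum principle the same bound holds inside these circles.

Now use $\zeta$ as the variable in each disk $\frac12U_e$, and recall that $|\zeta'|\asymp\Lambda(e)^{2/3}/r_e$. For $\zeta_1,\zeta_2$ bounded below, the kernel becomes

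$$1_{e=e'}\,g\,K_{\rm Airy}(\zeta_1,\zeta_2)+O\big(L^{-1/3}e^{-\zeta_1-\zeta_2}\big).$$

The Jacobian factor $g$ is bounded and tends to $1$ pointwise. By Hadamard's inequality and dominated convergence, the Fredholm series for the gap probability in the four windows converges to a product of four Airy determinants.

*Outliers.* Let $x_0$ lie on a tail outside the disks $\frac12U_e$, and put $\ell=\ell(x_0)$. Within distance $\ell/2$ of $x_0$ we have $T=RM(I+O(1/L))$. The function $[T(x)^{-1}T(x')]_{j+1,j}/(x'-x)$ is analytic there, since the jump on the tail does not affect this entry.

Average it over $|x-x_0|<\ell/8$ and $\ell/4<|x'-x_0|<\ell/2$. Apply Lemma 5 with $\delta=\min(\ell/16,\operatorname{dist}(x,\Sigma))$, and similarly for $\delta'$. The average of $\delta^{-1/2}$ is $O(\ell^{-1/2})$, so

$$K(x_0,x_0)\lesssim e^{-\psi}/\ell\lesssim L^{-1}|\psi'|\,e^{-\psi}.$$

By Lemma 4, the expected number of points on these parts of the tails is $O(1/L)$.

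*Scaling.* Let $e=X(z)$ with $z\in\{p,q\}$, and put

$$\lambda=\tfrac12X''(z)=\frac{cz(z^2+3)}{z^4-1}.$$

From $\phi'=(z_2-z_1)/\xi$ we get $|\zeta'(e)|^3=c^2/(e^2|\lambda|)$, that is, $1/|\zeta'(e)|=e\,\varepsilon(z)$. Apply (2) to the weight restricted to an interval and take the square root. For the unconstrained ensemble this gives

$$\mathbb P\big(x_{\max}\le e_+(1+\varepsilon(q)t_1),\ x_{\min}\ge e_-(1-\varepsilon(p)t_2)\big)\to F_2(t_1)F_2(t_2).$$

Finally, $\rho_i=x_i/\Theta$ and $\varrho(z)=X(z)/\kappa$ for $z=p,q$. The relative fluctuation of $\Theta$ is $\kappa^{-1/2}\lesssim N^{-1/3}\varepsilon(z)$, which is negligible.

### 5.2 Bounded $\nu$

On the chamber $x_1<\dots<x_N$ the unconstrained density is log-supermodular, because

$$\partial_x\partial_y\log\frac{(x-y)^2}{x+y}=\frac2{(x-y)^2}+\frac1{(x+y)^2}>0 .$$

By the FKG inequality [16], multiplying the weight by a nonnegative increasing function makes $x_{\max}$ stochastically larger.

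Let $n=\lceil\log N\rceil$. Given $x_1,\dots,x_n$, the remaining points form the ensemble with parameters $(N-n,\nu+n)$, with its weight multiplied by the increasing function

$$1_{x>x_n}\prod_{i\le n}\frac{(1-x_i/x)^2}{1+x_i/x}.$$

Since $x^n$ is also increasing, we obtain the stochastic ordering

$$x_{\max}^{(N-n,\,\nu+n)}\preceq x_{\max}^{(N,\,\nu)}\preceq x_{\max}^{(N,\,\nu+n)} .$$

Section 5.1 applies to both outer terms. For all three parameter pairs, $e_+=\frac{3\sqrt3}2N+O(\log N)$ and $e_+\varepsilon(q)\sim\frac{3\sqrt3}2(N/2)^{1/3}$. So the middle term has the same limit law, and we pass to $\rho_{\max}$ as before.

For a general sequence $\nu_N$, every subsequence has a further subsequence on which $\nu_N$ is bounded or tends to infinity. This completes the proof. ∎

## 6. The mean trace in the presence of a wall

From now on we are in Case II. Let $\mathbb E_s$ denote expectation in the unconstrained ensemble conditioned on $x_{\min}>s$. Put

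$$\Theta_0=\frac{N^2(1+P)^2}{2(1-P)},\qquad r=-\frac{\omega^2}{16Q^2}\Big[1+\nu^2(Q+3)\frac{3-\tau}{1+\tau}\Big].$$

**Proposition 6.** $\displaystyle\mathbb E_s\Theta=\Theta_0+\nu N\frac{1-P}{1+\tau}-r+O(1/L)$.

*Proof.* Multiply the weight in (2) by $e^{-hx}$ and differentiate at $h=0$. This shows that $\mathbb E_s\Theta$ is the average over $\theta=\pm\frac12$ of the Cauchy-model expectation $\mathbb E\sum x_i$.

Write $R_{11}=1+R_1/x+o(1/x)$. We have $Y_{11}=\mathrm{const}\cdot(RM)_{11}\gamma_1$ near infinity, and $M_{11}=1+O(x^{-2})$ because $M^TM=I$. Expanding (8) with $z_1=1+ck/x+\cdots$ gives

$$\mathbb E\sum x_i=\Theta_0+\nu N\frac{1-P}{1+\tau}+ck\theta-R_1 .$$

It remains to show that the average of $R_1$ over $\theta$ is $r+O(1/L)$.

*Step 1: reduction to residues.* Let $m$ be the first row of $M$. Then $R_1=-\frac1{2\pi i}\int_\Sigma \mathbf e_1R_-M\Delta\, m^T dx$. Applying Lemma 5 to $R=I+\mathcal C[R_-W]$ gives $\|\mathbf e_1(R_--I)\|_M\lesssim\|m\Delta\|_2$. Therefore

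$$R_1=-\frac1{2\pi i}\int_\Sigma m\Delta m^T\,dx+O\big(\|m\Delta\|_2\,\|\Delta m^T\|_2\big).\tag{12}$$

Only the active components of $m$ occur here. They satisfy $m_i^2=ck\,\frac{d}{dx}v(z_i)$, where $v(z)=1/(z-1)$. On $J$, outside the disks $\frac14U_e$, equations (4) and (7) give

$$|z_1-z_3|\asymp u,\qquad |z_1-z_2|\asymp\omega u,\qquad \frac{|z_1+1|}{|z_1-1|}=\sqrt{\frac{1+u}{1-u}}\asymp\frac1\omega .$$

Hence

$$|m_1|^2=|m_2|^2=\frac{k\,|z_1+1|}{|z_1-1|\,|z_1-z_2|\,|z_1-z_3|}\asymp u^{-2}\asymp\frac{\Lambda}{\omega x}.$$

On $-J$ the active components are smaller, because the ratio $|z_1+1|/|z_1-1|$ is inverted.

Since $v(z_i)$ is univalent on disks avoiding the edges, Koebe's distortion theorem gives $|(\log m_i^2)'|\le4/\ell$. So $|m_i|^2\lesssim\Lambda/(\omega|x|)$ on the circles and lips, and $|m_i|^2\lesssim((|x|-e_+)/N)^4$ on the tails of $\Sigma$.

By Lemma 4, the error term in (12), the integrals over the lips and tails, and the error term in (10) each contribute $O(1/L)$. What remains is the sum of the residues at the four edges of $m\Delta^{(1)}m^T dx$, where $\Delta^{(1)}$ is the explicit term in (10).

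*Step 2: a formula for the residues.* At an edge $e=X(z_*)$, use the local coordinate $t=z-z_*+\cdots$ defined by $X(z)=e+\lambda t^2$. Then $z_j$ and $z_{j+1}$ correspond to $t$ and $-t$. Analyticity of $E$ shows that $m_{j+1}/m_j\to\pm i$ at $e$, with the sign of (10).

Regard $v$ and $H$ as functions of $t$. The residue at $x=e$ equals

$$\frac{ck}2\operatorname*{Res}_{t=0}\frac{\mu^2\big(v'(t)+v'(-t)\big)-2\mu\cosh\chi\,\sqrt{v'(t)v'(-t)}}{H(-t)-H(t)},$$

where the square root equals $v'(0)$ at $t=0$.

At a hard edge this is $\frac{ck}8\,\frac{dv}{dH}(z_*)$. The points $z_*=\pm p$ therefore contribute, together,

$$-\frac{1+P}{8(3+P)}=-\frac1{4(Q+3)}.\tag{13}$$

At a soft edge, write $v=\sum v_nt^n$ and $y=\sum y_nt^n$, and let $d=(\log D)'(z_*)$. Then

$$H(-t)-H(t)=-4\lambda\big(\tfrac13y_1t^3+\tfrac15y_3t^5+\cdots\big),\qquad \cosh\chi=1+2d^2t^2+\cdots .$$

The residue is

$$\frac{ck\,v_1}{16\lambda y_1}\Big[5\frac{v_3}{v_1}-4\frac{v_2^2}{v_1^2}-\frac{y_3}{y_1}+4d^2\Big].\tag{14}$$

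*Step 3: evaluation.* By the symmetry $z\mapsto-z$, the contributions of $z_*=\pm q$ can both be computed at $q$, with $v=1/(z\mp1)$ and $d=d_\pm:=(\log D)'(\pm q)$.

Put $\Omega=(Q-1)(Q+3)$, so that $Q-P=\Omega/(Q+1)$. From the factorization

$$X(z)-e_+=c\,(z-q)^2\,\frac{z+2q/(Q+1)}{z^2-1}$$

we get $z=q+t+\alpha_2t^2+\alpha_3t^3+\cdots$, with

$$\lambda=\frac{cq(Q+3)}{Q^2-1},\qquad \alpha_2=\frac{Q^2+6Q+1}{2q\,\Omega},\qquad \alpha_3=\frac{Q^4+8Q^3+50Q^2+5}{8Q\,\Omega^2}.$$

The other ingredients of (14) are

$$v_1=-\frac1{(q\mp1)^2},\qquad 5\frac{v_3}{v_1}-4\frac{v_2^2}{v_1^2}=5(\alpha_3-\alpha_2^2)+\Big(\alpha_2-\frac1{q\mp1}\Big)^2,$$

$$y_1=\frac{4q(Q^2-1)}{\Omega^2},\qquad \frac{y_3}{y_1}=\alpha_3+\alpha_2\Big(\frac1q-\frac{4q}{Q-P}\Big)-\frac2{Q-P}+\frac{4Q}{(Q-P)^2},$$

$$d_\pm=-\frac1q\Big(\nu\sqrt{\frac{3-\tau}{1+\tau}}\pm\theta\Big).$$

The last formula uses $(p+q)^2=(3-\tau)(1+\tau)$. With these values (14) becomes

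$$\frac{(q\pm1)^2\big[Q^4+2Q^3+14Q^2+2Q-3\mp q(Q+3)(Q^2-1)-4Q\Omega^2d_\pm^2\big]}{128\,Q^2(Q+1)(Q+3)} .$$

Summing over the two signs and averaging over $\theta$ gives

$$\frac{Q^4+10Q^2+8Q-3}{64Q^2(Q+3)}-\frac{\omega^2(Q+3)}{64Q^2}\Big(1+4\nu^2\,\frac{3-\tau}{1+\tau}\Big).$$

The first fraction and (13) add up to $\omega^3/(64Q^2)$. The total is therefore $r$. ∎

## 7. Proofs of Theorems 2 and 3

### 7.1 The unconstrained gap probability

Define

$$f_0=-\frac{2P}{1-P}+\frac12\log(1-P)+\frac P4,\qquad f_1=\frac{\tau+P}{1+\tau}+\log\frac{(1+P)(1+\tau)^2}{1-P},$$

$$f_2=\frac{\nu^2}2\log\frac{(1+\tau)^4}{16\tau^3}-\frac1{12}\log\frac{p(3-P)}2,\qquad C_N=\log K_\nu-\Big(\frac{3\nu^2}2+\frac1{12}\Big)\log N .$$

**Proposition 7.** For $s=2Np^3/(1-P)$ and $L=Np$ sufficiently large,

$$\log\mathbb P(x_{\min}>s)=N^2f_0+\nu Nf_1+f_2+C_N+O\Big(\frac1L+\frac{\log N}N\Big).$$

*Proof.* First let $s\ge N^4$, and substitute $x_i=s+x_i'$ in $Z(s)$. Apart from an explicit constant, the integrand is that of the Laguerre unitary ensemble with weight $e^{-x}$, multiplied by $\exp O(N\sum x_i'/s)$. That ensemble has partition function $G(N+1)^2$, and its trace is Gamma distributed with shape $N^2$. Hence

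$$Z(s)=e^{-Ns}s^{\nu N-N^2/2}\,2^{-N(N-1)/2}\,G(N+1)^2\big(1+O(N^3/s)\big).$$

Divide by (1), and use the expansion

$$\begin{aligned}\log G(N+1+\alpha)={}&\tfrac12N^2\log N-\tfrac34N^2+\alpha N(\log N-1)+\tfrac{N+\alpha}2\log2\pi\\&+\big(\tfrac{\alpha^2}2-\tfrac1{12}\big)\log N+\zeta_R'(-1)+O(1/N).\end{aligned}$$

The result is

$$\log\frac{Z(s)}{Z(0)}=-Ns+\frac{N^2}2\log\frac{2N}s-\frac34N^2+\nu N\Big(1+\log\frac{4s}N\Big)+C_N+O(1/N).$$

This agrees with the claim, because $2/(1-P)=s/N+3+O(N/s)$ and $f_2=O(N/s)$.

For smaller $s$, let a dot denote $s\,\partial_s$. Scaling gives

$$\mathbb E_se^{-h\Theta}=(1+h)^{-\kappa}\,\frac{Z((1+h)s)}{Z(s)},\qquad\text{and so}\qquad \frac{\dot Z}{Z}=\kappa-\mathbb E_s\Theta .\tag{15}$$

We have

$$\dot P=\frac{2P(1-P)}{3-P},\qquad \frac{\dot\tau}\tau=\frac{\omega^2(Q+3)}{8Q^2}.$$

Direct differentiation then gives

$$\dot f_0=\frac12-\frac{\Theta_0}{N^2},\qquad \dot f_1=1-\frac{1-P}{1+\tau},\qquad \dot f_2=r .$$

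By Proposition 6, $\dot Z/Z=N^2\dot f_0+\nu N\dot f_1+\dot f_2+O(1/L)$. Integrate this from $s$ to $N^4$ against $ds/s$. Since $L\asymp\min\big((N^2s)^{1/3},N\big)$, the accumulated error is $O(1/L+N^{-1}\log N)$. ∎

### 7.2 Proof of Theorem 3

By [5, Theorem 2.2], the four kernels of the Cauchy model on the scale $N^{-2}$ converge, locally uniformly on $(0,\infty)^2$, to those of the Meijer-G field. By (2), the probability that no $N^2x_i$ lies in $[\delta,t]$ therefore converges, for all $0<\delta<t$.

For $y>x>0$ we have $(y-x)^2/(y+x)\le y$. So the density of $x_{\min}$ is at most

$$x^{\nu-1/2}\,\frac{Z_{N-1,\nu+1}(0)}{Z_{N,\nu}(0)}\lesssim N^{2\nu+1}x^{\nu-1/2},$$

by (1). We may therefore let $\delta\to0$. The limit is continuous and tends to $1$ as $t\to0$. Since $\Theta/N^2\to\frac12$ in probability,

$$\mathcal F_\nu(t)=\lim_{N\to\infty}\mathbb P(N^2x_{\min}>t/2).$$

Apply Proposition 7 with $s=t/(2N^2)$. Then $Np\to B/\sqrt3$ and $N\tau\to B$, and

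$$N^2f_0\to-\tfrac34B^2,\qquad Nf_1\to3B,\qquad e^{f_2+C_N}\to K_\nu\,(16B^3)^{-\nu^2/2}\Big(\frac2{\sqrt3\,B}\Big)^{1/12}.$$

This is the stated formula. ∎

### 7.3 Proof of Theorem 2

Let $g$ be the Gamma density with shape $\kappa$. Let $g_s$ be the density of $\Theta$ conditioned on $x_{\min}>s$. Independence of $\Theta$ and $\rho$ gives, for every $\vartheta>0$,

$$g_s(\vartheta)\,\mathbb P(x_{\min}>s)=g(\vartheta)\,\mathbb P(\rho_{\min}>s/\vartheta).\tag{16}$$

The parametrizations are such that $t=s/\Theta_0$, so we need $g_s(\Theta_0)$. It suffices to work along sequences with $L\to\infty$ on which $p$ converges in $[0,1]$.

*Central limit theorem.* We have $\dot\Theta_0-\Theta_0=-N^2(1+P)/2$, and $\dot P$ and $\dot\tau$ are bounded. For $h=O(1/N)$, equation (15) and Proposition 6 give

$$-\partial_h\log\mathbb E_se^{-h\Theta}=\frac{\mathbb E_{(1+h)s}\Theta}{1+h}=\Theta_0+\nu N\frac{1-P}{1+\tau}-h\,\frac{N^2(1+P)}2+O(1).$$

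Integrating in $h$ shows that, under the conditioning, $(\Theta-\Theta_0)/N$ is asymptotically Gaussian with mean $\nu(1-P)/(1+\tau)$ and variance $(1+P)/2$. Since $\Theta_0/N\to\infty$, the same holds for $\Xi=(\Theta_0/N)\log(\Theta/\Theta_0)$.

*Local limit theorem.* In the ordered variables $u_i=\log x_i$, the unconstrained density is log-concave. Indeed, up to a linear term, the logarithm of the pair factor is the concave function

$$2\log\sinh\tfrac12(u_j-u_i)-\log\cosh\tfrac12(u_j-u_i),\qquad u_j>u_i .$$

Also, $\log\rho_{\min}=u_1-\log\sum e^{u_i}$ is concave. By Prékopa's theorem [17], $\alpha\mapsto\mathbb P(\rho_{\min}>e^\alpha)$ is log-concave. Then (16) shows that the conditional density of $\Xi$ is log-concave.

Log-concave densities that converge weakly to a continuous density converge uniformly [18, Proposition 2]. Evaluating at $\Xi=0$ gives

$$g_s(\Theta_0)\sim\frac1{N\sqrt{\pi(1+P)}}\exp\Big(-\nu^2\,\frac{1-\tau}{1+\tau}\Big).$$

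*Conclusion.* Put $\sigma=(1+P)^2/(1-P)$, so that $\Theta_0=N^2\sigma/2$. Stirling's formula gives, uniformly in $p$,

$$g(\Theta_0)\sim\frac{\sigma^{\kappa-1}}{N\sqrt\pi}\exp\Big(\frac{N^2}2(1-\sigma)-\nu^2\Big).$$

Insert these two formulas and Proposition 7 into (16). This yields

$$\begin{aligned}\log\mathbb P(\rho_{\min}>t)={}&N^2\Big(\log\frac{1-P}{1+P}-\frac P4\Big)+\nu N\,(f_1-\log\sigma)+f_2+C_N\\&+\frac{2\nu^2\tau}{1+\tau}+\log\frac{\sigma}{\sqrt{1+P}}+o(1),\end{aligned}$$

which is Theorem 2. ∎
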